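\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\begin{document}

\title{De Sitter expansion without a cosmological constant in the quintessence model from ratio gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quintessence model from ratio gravity (qCDM) has a potential of the form $V(\phi)/a^2$. Its known analytical solutions treat a weak field on a fixed background, where the field is first frozen and then oscillates. We determine the generic late-time behavior of the nonlinear equations, with matter, radiation and backreaction, for every $C^2$ potential that is bounded below. A first integral shows that the dark energy of the published fit is today entirely a bare cosmological constant. We set this constant to zero. For an even potential, we prove that almost every solution with positive dark energy approaches de Sitter space if $V(\phi)e^{-\sqrt2|\phi|}$ is integrable and tends to zero, and that no such solution does otherwise. The ratio gravity potential meets the condition, so its oscillations generically end. An exact duality turns this result into a necessary and sufficient condition for generic kinetic dominance at the big bang of an ordinary scalar field, with no assumption on the slope of the potential. We also bound the deviation from $\Lambda$CDM over the whole cosmic history, and derive an optimal distance bound that restricts $H_0$ under the conditions of the published fit.
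\end{abstract}

\maketitle

\section{INTRODUCTION}

Supernova distances show that the cosmic expansion is accelerating \cite{SN}. A cosmological constant accounts for this, but the $\Lambda$CDM model calibrated on the CMB gives $H_0\simeq67.4$ km/s/Mpc \cite{Planck}, while the local distance ladder gives about 73 km/s/Mpc \cite{SH0ES}. This tension and the recent BAO measurements \cite{DESI} motivate dynamical dark energy.

Early dark energy raises the inferred $H_0$ by shortening the sound horizon \cite{EDE}. Changes at late times are more restricted. Dark energy that obeys the null energy condition can only lower $H_0$ at a fixed CMB acoustic scale \cite{Lewis}, and supernova and BAO data strongly limit more general histories \cite{late}.

Starting from ratio gravity \cite{LiuWang}, Liu \cite{Liu} proposed the qCDM model, in which a double-well potential is multiplied by $a^{-2}$. That work solves the linearized field equation on fixed radiation-dominated and matter-dominated backgrounds, and finds a constant phase followed by oscillations. It recovers $\Lambda$CDM when the field stays near a special value, and reports $H_0=67\pm4$ km/s/Mpc from supernovae. It leaves open whether the model can resolve the Hubble tension. We know of no later study of the model.

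Our problem turns out to be linked to the big bang of an ordinary scalar field with potential $U$. Foster \cite{Foster} showed that almost all flat solutions begin like a massless field if $U\ge0$, $U'/U$ has limits smaller than $\sqrt6$ in magnitude, and $U$ is sufficiently smooth at infinity. Handley et al.\ \cite{Handley} developed this kinetic dominance as an initial condition for inflation. \'Alvarez et al.\ \cite{Alvarez} studied the separatrices of eventually increasing potentials. Their optimal growth criterion for the absence of a separatrix is the closest precedent for our integrability condition. Ringstr\"om \cite{Ringstrom} identified the exceptional flat isotropic solutions under conditions on the potential, within a much broader study. These works describe their classes of potentials in more detail than we do. What we add is a criterion for generic behavior that is necessary and sufficient among all $C^2$ potentials bounded below.

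In section II we derive a first integral, a monotone quantity and a conserved area. In section III we prove the main result, the exact condition for a de Sitter future without a cosmological constant, and transfer it to the ordinary scalar field.

In section IV we establish the $\Lambda$CDM correspondence with an error bound that holds at all times. In section V we turn to the Hubble constant. The work is analytical. The few numbers that we quote are evaluated by hand from published values.

\section{The Framework and Its Conserved Quantities}

In this section, we write the qCDM equations in a compact form and derive the three facts on which the paper rests.

The universe is spatially flat and expanding, with $a=1$ today. A subscript 0 denotes a present value, and $N=\ln a$. Densities are divided by $3M_p^2$, so matter and radiation contribute
\begin{equation}
\rho=Ma^{-3}+Ra^{-4},\qquad M,R\ge0,\nonumber
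\end{equation}
to $H^2$. Let $X=H_0^2\xi$, where $\xi$ is the dark energy parameter of Ref.~\cite{Liu}. The qCDM system, Eq.~(21) of that work, is
\begin{equation}
H^2=\rho+X,\quad
\dot X=-\frac{2HV(\phi)}{a^2},\quad
\ddot\phi=-\frac{V'(\phi)}{a^2}.
\label{sys}
\end{equation}
Here $\phi=\sqrt{Z_\chi/3}\,q/M_p$, and $V$ is the weak-field potential
\begin{equation}
V_2=\tfrac12\kappa^2\phi^2-\beta,\quad
\kappa^2=\frac{2\alpha^2\mu^2}{\lambda Z_\chi},\quad
\beta=\frac{\alpha^4}{12\lambda H_0^2},
\end{equation}
with $\mu^2=\lambda M_p^2/H_0^2$. We keep both fluids at once. The field equation has no Hubble friction. It is a postulate of Ref.~\cite{Liu}, and we take it as part of the definition of the model.

The potential $V_2$ is the expansion, about a minimum, of the full ratio gravity potential
\begin{equation}
V_4=\beta\big[(\phi^2/\phi_v^2-1)^2-1\big],\qquad \phi_v^2=8\beta/\kappa^2,
\end{equation}
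in which $\phi$ is measured from the top of the barrier. The special value used in Ref.~\cite{Liu} is the zero of $V_2$. It lies at a distance $\phi_v/2$ from the minimum, where the cubic term is already half of the quadratic one. We therefore extend Eqs.~(\ref{sys}) to a general potential and assume only
\begin{equation}
V\in C^2(\mathbb R),\qquad V\ge-\beta\ \text{ for some }\beta\ge0.
\end{equation}
The choice $V=V_2$ gives the published equations.

\emph{First integral.} By the field equation, the time derivative of $\frac12\dot\phi^2+V/a^2$ is $-2HV/a^2$, which equals $\dot X$. Hence
\begin{equation}
X=\Lambda+\frac{E}{a^2},\qquad E:=\tfrac12p^2+V(\phi),\quad p:=a\dot\phi,
\label{first}
\end{equation}
where $\Lambda$ is a constant of the motion. It enters the Friedmann equation as a bare cosmological constant.

The field-theoretic density, Eq.~(19) of Ref.~\cite{Liu}, is Eq.~(\ref{first}) with $\Lambda=0$. The supernova fit of that work instead imposes $\dot\phi=0$ and $\dot X=0$ today.\footnote{The condition $\dot X=0$ is $4\lambda q_0^2=\alpha^2$, as in section IV of Ref.~\cite{Liu}. We read the form $4q_0^2=\alpha^2\lambda$ in its section V as a misprint.} These conditions give $E_0=0$ and $\Lambda=X_0$, so all of the fitted dark energy today is the bare constant. The fit therefore does not show whether the field can replace a cosmological constant.

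\emph{Monotonicity.} Differentiating $E=a^2(X-\Lambda)$ gives
\begin{equation}
\frac{dE}{dN}=2(E-V)=p^2\ge0.
\label{mono}
\end{equation}

\emph{Conserved area.} Put $u=\dot\phi$ and regard $H=(\rho+\Lambda+\frac12u^2+Ve^{-2N})^{1/2}$ as a function of $(N,\phi,u)$. Then Eqs.~(\ref{sys}) become
\begin{equation}
\frac{d\phi}{dN}=\frac{\partial(2H)}{\partial u},\qquad
\frac{du}{dN}=-\frac{\partial(2H)}{\partial\phi}.
\label{ham}
\end{equation}
By Liouville's theorem, evolution in $N$ at fixed $M$, $R$ and $\Lambda$ preserves the area $d\phi\,du$. This is the analogue of the canonical measure of ordinary scalar cosmology \cite{measure}.

\section{The Quintessence Field and the Late-Time Vacuum}

In this section, we set $\Lambda=0$ and find the fate of a universe whose dark energy is positive today. We fix $M$ and $R$. The present states form the open set
\begin{equation}
\mathcal D=\{(\phi_0,u_0):\ E_0=\tfrac12u_0^2+V(\phi_0)>0\}.\nonumber
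\end{equation}
All solutions in this section have data in $\mathcal D$, and ``almost every'' refers to area in $\mathcal D$.

A \emph{turning point} is a zero of $\dot\phi$. A solution is \emph{asymptotically de Sitter} if $H\to H_\infty\in(0,\infty)$ and $\dot H\to0$ as $t\to\infty$. The right and left tails of the potential are described by
\begin{equation}
V(s)e^{-\sqrt2s}\quad\text{and}\quad V(-s)e^{-\sqrt2s},\qquad s\ge0.
\label{tails}
\end{equation}
We call a tail \emph{passable} if its function is bounded and integrable. We call it \emph{soft} if, in addition, the function tends to zero.

\medskip
\noindent\textbf{Theorem 1.} \emph{Every solution expands forever, with $a\to\infty$.}

\emph{(i) If neither tail is passable, almost every solution has infinitely many turning points. Otherwise almost every solution has finitely many, and $|\phi|\to\infty$.}

\emph{(ii) Almost every solution is asymptotically de Sitter if and only if at least one tail is passable and every passable tail is soft. In that case, for almost every solution, $\frac12\dot\phi^2\to H_\infty^2$ and $|\phi|-\sqrt2\ln a$ converges.}

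\emph{(iii) If neither tail is soft, no solution is asymptotically de Sitter.}
\medskip

The idea of the proof is that exceptional solutions are confined to regions whose area tends to zero, although the evolution conserves area. We use the notation
\begin{equation}
\sigma=a^2\rho,\qquad h=aH=\sqrt{E+\sigma},\qquad \frac{d\phi}{dN}=\frac ph,\nonumber
\end{equation}
and note that $0\le\sigma\le\sigma_0e^{-N}$ for $N\ge0$.

\emph{Step 1: existence and a speed limit.} By Eq.~(\ref{mono}), $E\ge E_0>0$ and $E+\beta\le(E_0+\beta)e^{2N}$ for $N\ge0$. Thus $|u|$ and $H$ are bounded above, and $H^2\ge E_0e^{-2N}$. With $V_-=\max(-V,0)$,
\begin{equation}
\Big|\frac{d\phi}{dN}\Big|\le\sqrt{2\Big(1+\frac{V_-}{E}\Big)}\le\sqrt2+\frac{V_-}{\sqrt2E}.\nonumber
\end{equation}
Wherever $V<0$ we have $dE/dN>2E$. Hence $V_-/E\le(\beta/2E^2)\,dE/dN$ everywhere, and integration gives
\begin{equation}
|\phi(N)-\phi_0|\le\sqrt2N+\frac{\beta}{2\sqrt2E_0}.
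\label{speed}
\end{equation}
On bounded intervals of $N$, the solution thus stays in a compact part of the region $H>0$. It therefore exists for all $N\ge0$. Since $H$ is bounded, $t\to\infty$ as $N\to\infty$.

\emph{Step 2: sets of zero area.} Let $G\ge0$ be continuous, with $G(\phi)e^{-\sqrt2|\phi|}\to0$ as $|\phi|\to\infty$. We claim that the data for which
\begin{equation}
E(N)\le G(\phi(N))\quad\text{for all large }N
\label{null}
\end{equation}
form a set of zero area.

By taking countable unions, it suffices to treat the closed set $A$ of data that lie in a given compact subset of $\mathcal D$ and obey the inequality for all $N\ge n$. By Eq.~(\ref{speed}), there is a constant $c$ such that the image of $A$ at any $N\ge n$ lies in the region
\begin{equation}
|\phi|\le\sqrt2N+c,\qquad |u|\le e^{-N}\sqrt{2(G(\phi)+\beta)}.\nonumber
\end{equation}
Conservation of area gives
\begin{equation}
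\mathrm{area}(A)\le2e^{-N}\!\int_{|\phi|\le\sqrt2N+c}\!\sqrt{2(G+\beta)}\,d\phi.
\end{equation}
The integrand is $o(e^{|\phi|/\sqrt2})$, so the integral is $o(e^N)$. Letting $N\to\infty$ proves the claim.

The choices $G=1,2,\dots$, together with the monotonicity of $E$, show that $E\to\infty$ for almost every solution.

\emph{Step 3: monotone motion.} Consider an interval on which $p>0$. The case $p<0$ follows by reflection. We use $\phi$ as the independent variable, as in the Hamilton--Jacobi method \cite{SB,Handley,Alvarez}, and define
\begin{equation}
(y,f,g)=e^{-\sqrt2\phi}\,(E,V,\sigma).\nonumber
\end{equation}
Then $y>\max(f,0)$, $f\ge-\beta e^{-\sqrt2\phi}$ and $0\le g\le\sigma_0e^{-\sqrt2\phi}$. From $dE/d\phi=ph$ and $dN/d\phi=h/p$ we obtain
\begin{align}
\frac{dy}{d\phi}&=\sqrt2\Big[\sqrt{(y-f)(y+g)}-y\Big],\\
\frac{dN}{d\phi}&=\sqrt{\frac{y+g}{2(y-f)}}.
\label{dN}
\end{align}
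A geometric mean lies between the smaller number and the arithmetic mean. Therefore
\begin{equation}
-\sqrt2\,|f|\le\frac{dy}{d\phi}\le\frac{g-f}{\sqrt2}.
\label{key}
\end{equation}
We say that a solution \emph{escapes} to the right if $p>0$ for all large $N$ and $\phi\to\infty$. We need four consequences of these relations.

(a) \emph{Escape requires a passable tail.} Both $g$ and the negative part of $f$ are integrable at $+\infty$. Since $y>0$, integrating the upper bound in Eq.~(\ref{key}) shows that $y$ is bounded and $f$ is integrable. The function $f$ is bounded because $f<y$.

It follows that $dy/d\phi$ is integrable, so $y$ has a limit $y_\infty\ge0$. If $y_\infty=0$, the lower bound gives $y(\phi)\le\sqrt2\int_\phi^\infty|f|$. Condition (\ref{null}) then holds with
\begin{equation}
G(\phi)=\sqrt2\,e^{\sqrt2|\phi|}\int_{|\phi|}^\infty|f(s)|\,ds,\nonumber
\end{equation}
which does not depend on the solution. By Step 2, the solutions that escape with $y_\infty=0$ have zero area.

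(b) \emph{A passable tail allows escape at high energy.} Suppose that the right tail is passable, and that a solution crosses a point $\phi_1$ with $p>0$ and
\begin{equation}
y>\Gamma(\phi_1):=\sup_{\phi\ge\phi_1}|f|+\sqrt2\int_{\phi_1}^\infty|f|\,d\phi.
\label{escape}
\end{equation}
As long as $p>0$, Eq.~(\ref{key}) keeps $y-f$ above a positive constant and keeps $y$ bounded. Thus $p$ never vanishes and $dN/d\phi$ is bounded, so the solution escapes. Applied at $N=0$, this gives a nonempty open set of escaping data.

(c) \emph{Escape along a soft tail with $y_\infty>0$ leads to de Sitter space.} Since $f,g\to0$, Eq.~(\ref{dN}) gives $dN/d\phi=1/\sqrt2+O(|f|+g)$. Hence $\phi-\sqrt2N$ converges. It follows that
\begin{equation}
H^2=(y+g)e^{\sqrt2\phi-2N}\nonumber
\end{equation}
has a positive limit $H_\infty^2$, while $V/a^2=fe^{\sqrt2\phi-2N}\to0$. Thus $\frac12\dot\phi^2\to H_\infty^2$. Finally, the identity
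\begin{equation}
\dot H=\frac12\frac{d\rho}{dN}-\frac{V}{a^2}
\label{Hdot}
\end{equation}
shows that $\dot H\to0$.

(d) \emph{If $V/E\to0$, the solution escapes along a soft tail.} In this case $(d\phi/dN)^2=2(E-V)/(E+\sigma)\to2$, so the solution escapes. By (a), the tail is passable and $y$ is bounded. Then $f=yV/E\to0$. This applies to every asymptotically de Sitter solution, because Eq.~(\ref{Hdot}) gives $V/a^2\to0$ while $E/a^2\to H_\infty^2$.

\emph{Step 4: turning points.} By Step 2, we may assume $E\to\infty$. If $\dot\phi$ and $V'(\phi)$ vanished together, uniqueness would make $\phi$ and $E$ constant. The turning points are therefore strict maxima and minima of $\phi$, which alternate and have no finite accumulation point. Also, $E$ is strictly increasing.

Suppose that there are finitely many turning points. Then $\phi$ is eventually monotone. If it were bounded, we would have $V/E\to0$, contradicting (d). So the solution escapes, and by (a) some tail is passable.

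Suppose instead that there are infinitely many, at times $N_k\to\infty$. For $0\le N<N_k$,
\begin{equation}
V(\phi(N_k))=E(N_k)>E(N)\ge V(\phi(N)).\nonumber
\end{equation}
Each turning point is thus a value that $\phi$ has not taken before. Every maximum lies above all earlier values, and every minimum lies below them. The field therefore crosses $\phi_0$ in both directions at arbitrarily large $E$. If either tail were passable, (b) with $\phi_1=\phi_0$ would force an escape, which is a contradiction. This proves (i).

\emph{Step 5: conclusion.} Statement (iii) follows from (d). If the condition in (ii) holds, then by Step 4 and (a), almost every solution escapes along a soft tail with $y_\infty>0$, and (c) applies. If it fails, there are two cases. Either no tail is passable, and (iii) applies. Or some passable tail is not soft, and then the open set of solutions given by (b) is not asymptotically de Sitter, by (d). This completes the proof.

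\medskip
For an even potential the result is all or nothing. For example, let $V=|\phi|^{-\nu}e^{\sqrt2|\phi|}$ at large $|\phi|$. Almost every solution is asymptotically de Sitter if $\nu>1$, and none is if $\nu\le1$. The word ``almost'' is needed: a field at rest in a constant potential $V>0$ has $H\to0$.

Both tails of $V_2$ and $V_4$ are soft. \emph{For all parameters of the qCDM model, almost every solution with $\Lambda=0$ and positive dark energy stops oscillating and approaches de Sitter space.} The restoring force fades as $a^{-2}$, and the kinetic energy that remains acts as the vacuum energy. The equation of state, defined by $dX/dN=-3(1+w)X$, obeys
\begin{equation}
1+w=\frac{2V}{3a^2X}\sim\frac{2V(\sqrt2\ln a)}{3H_\infty^2a^2},
\end{equation}
so $w$ approaches $-1$ from above.

\emph{The ordinary scalar field.} Set $M=R=0$ and use the conformal time $d\eta=dt/a$. Equations (\ref{sys}) become
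\begin{equation}
\phi_{\eta\eta}-h\phi_\eta+V'=0,\qquad h^2=\tfrac12\phi_\eta^2+V,\nonumber
\end{equation}
with $h=dN/d\eta$. Now define
\begin{equation}
\tau=-\eta,\quad \tilde a=a^{-1/3},\quad \Phi=\frac{\phi}{\sqrt3},\quad U(\Phi)=\frac{V(\phi)}3.
\label{dual}
\end{equation}
Then $\tilde H:=\tilde a_\tau/\tilde a=h/3$, and
\begin{equation}
\Phi_{\tau\tau}+3\tilde H\Phi_\tau+U'=0,\qquad 3\tilde H^2=\tfrac12\Phi_\tau^2+U.
\label{KG}
\end{equation}
These are the flat Einstein--Klein--Gordon equations with $8\pi G=1$. The map is invertible, and it takes $\mathcal D$ linearly onto the set of all expanding data $(\Phi,\Phi_\tau)$. The future of qCDM is thus the past of an ordinary scalar cosmology.

The tails (\ref{tails}) correspond to $U(\pm s)e^{-\sqrt6s}$. Moreover,
\begin{equation}
\frac VE=\frac{U}{3\tilde H^2},\qquad H=\frac{d\tilde a^3}{d\tau}.\nonumber
\end{equation}
Theorem 1 gives the sufficiency in the following statement, and (b) and (d) give the necessity.

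\medskip
\noindent\textbf{Corollary.} \emph{Let $U\in C^2(\mathbb R)$ be bounded below. Almost every expanding solution of Eqs.~(\ref{KG}) is kinetically dominated in the past, meaning $U/\tilde H^2\to0$ as $\tilde a\to0$, if and only if at least one tail is passable and every passable tail is soft. In that case almost every solution begins at a finite time $\tau_s$, where $\tilde a^3/(\tau-\tau_s)$ has a positive limit and $|\Phi|+\sqrt{2/3}\,\ln(\tau-\tau_s)$ converges.}
\medskip

No condition on $U'$ appears. The corollary covers potentials that are negative in places, potentials such as $\Phi^2(2+\sin\Phi^3)$ for which $U'/U$ is unbounded, and potentials with the critical slope $\sqrt6$.

\section{The Cosmological Model and the $\Lambda$CDM Correspondence}

In this section, we show that the model with $\Lambda=0$ can follow $\Lambda$CDM from the big bang to the infinite future. We do not assume that the field is weak or nearly constant.

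Let $M>0$, $X_0>0$ and $\beta\le\min(M/2,X_0)$. Define
\begin{align}
\ell&=1+4\sqrt{(X_0+\beta)/M},\nonumber\\
\epsilon&=\sqrt2\int_0^\infty e^{-\sqrt2s}\max_{|\phi-\phi_0|\le\ell+s}|V(\phi)|\,ds.
\end{align}

\noindent\textbf{Theorem 2.} \emph{The solution with $\Lambda=0$ starts from $a=0$ at a finite time, and $\phi$ has a finite limit there. For all $0<a<\infty$,}
\begin{equation}
\Big|\frac{H^2}{\rho+X_0}-1\Big|\le\frac{\epsilon}{\min(M,X_0)}.
\label{corr}
\end{equation}

To prove this, first take $a\le1$. Equation (\ref{mono}) gives $-\beta\le E\le X_0$. Hence $p^2\le2(X_0+\beta)$ and $h^2\ge M/a-\beta\ge M/(2a)$, so
\begin{equation}
\Big|\frac{d\phi}{dN}\Big|\le2\sqrt{\frac{X_0+\beta}{M}}\;e^{N/2}.\nonumber
\end{equation}
The solution thus extends to $N=-\infty$, and the elapsed time $\int a\,dN/h$ is finite. The field converges and stays within $\ell$ of $\phi_0$, so $|V|\le\epsilon$ throughout the past. Integrating $dX/dN=-2V/a^2$ gives
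\begin{equation}
|X-X_0|\le\epsilon(a^{-2}-1)\le\frac{\epsilon}{M}\,\rho.\nonumber
\end{equation}
For $a\ge1$, Eq.~(\ref{speed}) gives $|\phi-\phi_0|\le\ell+\sqrt2N$. The same integration, with $s=\sqrt2N$, gives $|X-X_0|\le\epsilon$. The two bounds imply Eq.~(\ref{corr}).

The initial constant phase found in Ref.~\cite{Liu} therefore persists with the full potential and backreaction. For $V_2$ and $V_4$ the number $\epsilon$ is finite, and it is $O(\beta)$ as $\beta\to0$ at fixed $\phi_v$, $\phi_0$, $M$ and $X_0$. The model then approaches $\Lambda$CDM uniformly in time, with no bare cosmological constant.

\section{Distance Analysis}

In this section, we examine the two ways in which the model could raise $H_0$. We write $x=1+z$ and $D(z)=\int_0^z dz'/H$, and take $M>0$ and $X_0>0$.

The first way is to shorten the sound horizon. If $\Lambda\ge0$, Eqs.~(\ref{first}) and (\ref{mono}) give $X\le\Lambda+E_0x^2\le X_0x^2$ in the past. Hence
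\begin{equation}
H^2\le\rho\,\Big(1+\frac{X_0}{Mx}\Big).
\label{noEDE}
\end{equation}
For $X_0/M\le3$ and a fixed decoupling redshift above 1000, the sound horizon $\int c_s\,dz/H$ decreases by less than $0.15\%$. This holds for every potential. Although the field is first frozen and then oscillates, it cannot play the role of early dark energy.

The second way is to change the late expansion. Here we adopt the conditions of the published fit, $\dot\phi=\dot X=0$ today, and allow any potential. Then $\Lambda=X_0$, and $B(z):=-E$ is nondecreasing, with $B(0)=0$.

Let $H_\Lambda$ be the $\Lambda$CDM history with the same $M$ and $R$ and the same distance to last scattering, $D_\Lambda(z_*)=D(z_*)$. With $\Delta=H_0^2-H_\Lambda(0)^2$, Eq.~(\ref{first}) reads
\begin{equation}
H^2=H_\Lambda^2+\Delta-B(z)x^2.
\label{HB}
\end{equation}
Let $H_b$ and $D_b$ denote the result of replacing $B(z)$ by a constant $b\ge0$. We call $b$ \emph{admissible} if $H_b^2>0$ on $[0,z_*]$ and $D_b(z_*)\ge D_\Lambda(z_*)$. Finally, define
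\begin{equation}
Y(z)=\frac{\int_z^{z_*}(1+z')^2H_\Lambda^{-3}\,dz'}{\int_0^{z_*}H_\Lambda^{-3}\,dz'}.
\end{equation}

\noindent\textbf{Theorem 3.} \emph{For every potential, $\Delta\ge0$. For $0\le z<z_*$ and every admissible $b$,}
\begin{equation}
B(z)\le\frac{\Delta}{Y(z)},\qquad D(z)\le D_b(z).
\label{dist}
\end{equation}
\emph{Any $b\ge\Delta/Y(0)$ with $H_b^2>0$ on $[0,z_*]$ is admissible. For the smallest admissible $b$, the bound on $D(z)$ is the supremum over all potentials at the given $H_0$.}
\medskip

Convexity of the inverse square root gives
\begin{equation}
\frac1H\ge\frac1{H_\Lambda}-\frac{H^2-H_\Lambda^2}{2H_\Lambda^3}.
\label{convex}
\end{equation}
Integrating up to $z_*$, we find $\int_0^{z_*}(\Delta-Bx^2)H_\Lambda^{-3}dz\ge0$. Since $B$ is nonnegative and nondecreasing, this gives $\Delta\ge B(z)Y(z)\ge0$. Applying Eq.~(\ref{convex}) to $H_b$ proves the statement on admissibility.

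For the distance we use a single-crossing argument, as Lewis and Chamberlain \cite{Lewis} did for the null energy condition. The difference $H^2-H_b^2=(b-B)x^2$ changes sign at most once, from positive to negative. Hence $D-D_b$ is first nonincreasing and then nondecreasing. It vanishes at $z=0$ and is nonpositive at $z_*$, so it is nonpositive in between.

It remains to prove optimality. If $\Delta=0$, the choice $V=0$ attains the bound. If $\Delta>0$, the smallest admissible value $b_*$ is positive and satisfies $D_{b_*}(z_*)=D_\Lambda(z_*)$.

On a short interval $[0,\delta]$, take the function $B$ produced by a potential equal to $k(\phi-\phi_0)$ near $\phi_0$, with $k>0$ fixed. Continue it smoothly, with $B'>0$, so that it is within $\delta$ of a level $b$ on $[2\delta,z_*]$ and depends continuously on $b$. Since $D_b(z_*)$ is strictly increasing in $b$, for small $\delta$ we can choose $b$ so that $D(z_*)=D_\Lambda(z_*)$, with $b\to b_*$ as $\delta\to0$. Define $H$ by Eq.~(\ref{HB}), and put
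\begin{equation}
p=\sqrt{xB'},\quad \frac{d\phi}{dz}=-\frac pH,\quad V(\phi(z))=-B-\tfrac12p^2.\nonumber
\end{equation}
This defines a smooth potential on a compact interval, which extends to one that is bounded below on $\mathbb R$. Equations (\ref{first}) and (\ref{mono}) hold by construction, and they imply Eqs.~(\ref{sys}) wherever $p\ne0$. As $\delta\to0$, $D(z)\to D_{b_*}(z)$, which completes the proof.

\medskip
We now evaluate the bound with the Planck central values \cite{Planck}. In units of 100 km/s/Mpc, $M=0.1430$ and $H_\Lambda(0)=0.6736$. We assume the standard sound horizon, $r_d=147.09$ Mpc. This is appropriate when $\beta\ll Mz_*$, because $B\le\beta$.

Radiation changes the following integrals by less than $0.2\%$. Without it, the numerator of $Y(z)$ is $2/[3MH_\Lambda(z)]$, up to a negligible endpoint term, and the denominator is $1.975$. Thus $Y(0)\simeq3.50$ and $Y(0.295)\simeq2.99$.

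For $H_0=0.73$ we have $\Delta=0.0792$. Then $B(0.295)\le0.027$, and $b=0.023$ is admissible, with
\begin{equation}
H_b^2=0.1430x^3+0.3899-0.023x^2\nonumber
\end{equation}
at low redshift. The three-point Simpson rule gives $D_b(0.295)\simeq0.3885$ and $D_b(0.510)\simeq0.6386$, in units of 2997.9 Mpc. Also $1/H(0.295)\le1.236$. With $D_V=(zD^2/H)^{1/3}$, every potential therefore obeys
\begin{equation}
\frac{D_V(0.295)}{r_d}\lesssim7.75,\qquad \frac{D(0.510)}{r_d}\lesssim13.02.
\end{equation}
The values measured in the two lowest DESI DR2 redshift bins are $7.942\pm0.075$ and $13.588\pm0.167$ \cite{DESI}. They exceed the bounds by $2.5\sigma$ and $3.4\sigma$. The reference $\Lambda$CDM values are $8.06$ and $13.50$. This comparison holds the early-universe inputs fixed and is not a likelihood analysis.

Finally, $0\le B\le\beta$ implies $|H^2/(\rho+X_0)-1|\le\beta/M$ at all redshifts. The best fit of Ref.~\cite{Liu} has $\alpha/H_0=0.145$, $\lambda=0.698$ and $\Omega_m=0.285$, which give $\beta/M<2\times10^{-4}$. Its past expansion history is that of $\Lambda$CDM to this accuracy.

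\section{Discussion}

The qCDM equations contain a bare cosmological constant as a first integral, and the published fit relies on it. The model does not need it. With the constant removed, the ratio gravity potential leads to de Sitter expansion from almost every state with positive dark energy, and it can reproduce $\Lambda$CDM at all times. Theorem 1 identifies exactly which potentials have this generic de Sitter future. Through the map (\ref{dual}), it also settles when the big bang of a flat scalar cosmology is generically kinetically dominated.

For the Hubble tension our answer is negative but partial. With $\Lambda\ge0$, the field cannot shorten the sound horizon appreciably. Under the conditions of the published fit and with a standard sound horizon, the field raises $H_0$, but 73 km/s/Mpc is disfavored by BAO distances for every potential. Theorem 3 does not cover other present-day conditions, including the branch $\Lambda=0$, and a fit of that branch remains to be done.

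All our results concern homogeneous backgrounds. The size of the dark energy is set by the initial data, so its smallness is not explained. A study of qCDM perturbations would require a covariant theory that produces the frictionless field equation. The corollary for the ordinary scalar field does not depend on such a theory.

\end{document}
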